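\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}

\title{A direct proof of the Weis--Vogt stability theorem\\
for eventually positive semigroups on $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove from first principles that the growth bound of a uniformly eventually
positive $C_0$-semigroup on $L_p(\mu)$ equals the spectral bound of its generator.
Averaging one pointwise inequality shows that the resolvent blows up at the growth
bound. The proof needs neither Datko's theorem nor the convergence of the Laplace
transform up to the spectral bound. One more paragraph gives Arnold's extension to
individually eventually positive semigroups.
\end{abstract}

\section{Introduction}

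Let $(\Omega,\mu)$ be a measure space, not necessarily $\sigma$-finite, and let
$1\le p<\infty$. We write $L_p$ for the complex space $L_p(\mu)$ and $L_p^+$ for its
positive cone. (A semigroup on the real space is complexified as usual.) Let $T$ be a
$C_0$-semigroup on $L_p$ with generator $A$ and resolvent
$R(\lambda,A)=(\lambda-A)^{-1}$. The growth bound and the spectral bound are
\[
 \omega_0=\inf\Bigl\{\omega\in\mathbb R:\ \sup_{t\ge0}e^{-\omega t}\|T(t)\|<\infty\Bigr\},
 \qquad
 s(A)=\sup\{\Re\lambda:\ \lambda\in\sigma(A)\}.
\]

\begin{theorem}[Weis, Vogt]\label{main}
Suppose that $T$ is uniformly eventually positive, that is, there is $t_0\ge0$ such
that $T(s)\ge0$ for all $s\ge t_0$. Then $s(A)=\omega_0$.
\end{theorem}

\paragraph{Previous proofs.}
For positive semigroups the theorem is due to Weis \cite{W95}. Shorter proofs were
given by Montgomery-Smith \cite{MS} and, through a theorem on positive convolution
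operators, by Weis \cite{W98}. Vogt \cite{V} proved it for uniformly eventually
positive semigroups and $1<p<\infty$; the cases $p=1,2$ are in
\cite[Theorem~7.8]{DGK}. Vogt's proof is the simplest earlier one that we know.
It assumes $s(A)<0$ and combines three results:
\begin{enumerate}
\item[(i)] a theorem of Pringsheim--Landau type, by which the Laplace integral of an
eventually positive semigroup converges, as an improper integral, on the whole
half-plane $\Re\lambda>s(A)$ \cite[Proposition~7.1]{DGK};
\item[(ii)] Datko's theorem, by which $\omega_0<0$ if all orbits are $p$-integrable
\cite[Theorem~V.1.8]{EN};
\item[(iii)] a formula for $(\int g(t)^p\,dt)^{1/p}$ as a lattice supremum over test
functions in $L_{p'}$, which is proved with jointly measurable representatives and
applied before and after a Fubini rearrangement.
\end{enumerate}
Recently Arnold \cite{A} extended the theorem to individually eventually positive
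semigroups, using (i)--(iii) and a uniformisation principle for operator ranges.
Coine, Laforge and Ricard \cite{CLR} extended Weis' theorem to noncommutative
$L_p$-spaces, using a converse of the Schur test and complex interpolation.

\paragraph{What is new.}
The statements in this note are known; the contribution is a simpler proof.
We take an unbounded orbit and observe that the functions
\[
 F(t)=\Bigl(\int_0^t|T(r)f|^p\,dr\Bigr)^{1/p}
 \qquad\text{satisfy}\qquad
 F(t)\le F(s)+T(s)F(t)\quad(s\ge t_0).
\]
As $t\to\infty$, the term $F(s)$ becomes negligible in comparison with $F(t)$.
So $T(s)$ can hardly decrease $F(t)$, and averaging over $s$ gives a lower bound for
the resolvent.

The Laplace integral is used only to the right of $\omega_0$, where it converges for
trivial reasons, so (i) disappears. In place of (ii) we need only a one-line estimate,
and in place of (iii) only H\"older's inequality for finite sums. The proof also shows
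that $s(A)\in\sigma(A)$ when $s(A)>-\infty$, which is otherwise a separate theorem
\cite[Theorem~7.6]{DGK}.

Apart from the exponential boundedness of $C_0$-semigroups, we use one fact from
semigroup theory, valid on every Banach space \cite[Theorem~II.1.10]{EN}: if
$\Re\lambda>\omega_0$, then $\lambda\notin\sigma(A)$ and
\begin{equation}\label{laplace}
 R(\lambda,A)f=\int_0^\infty e^{-\lambda s}T(s)f\,ds .
\end{equation}
In particular, $s(A)\le\omega_0$.

\section{The proof}

The maps $g\mapsto|g|^p$ from $L_p$ to $L_1$ and $w\mapsto w^{1/p}$ from $L_1^+$ to
$L_p$ are continuous. For continuous $u\colon[0,t]\to L_p$ we may therefore read
$\int_0^t|u(r)|^p\,dr$ as a Riemann integral in $L_1$.
The following form of Jensen's inequality is classical (compare
\cite[Section~1.d]{LT}), and Montgomery-Smith used it in this context
\cite[Lemma~4]{MS}. We include the usual proof.

\begin{lemma}\label{jensen}
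If $S$ is a bounded positive operator on $L_p$ and $u\colon[0,t]\to L_p$ is
continuous, then
\[
 \Bigl(\int_0^t|Su(r)|^p\,dr\Bigr)^{1/p}
 \le S\Bigl[\Bigl(\int_0^t|u(r)|^p\,dr\Bigr)^{1/p}\Bigr].
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_n\in L_p$ and $h=(\sum_k|f_k|^p)^{1/p}$. For $c$ in the unit ball of
$\ell_{p'}^n$, where $1/p+1/p'=1$, H\"older's inequality gives $|\sum_kc_kf_k|\le h$.
Hence $|\sum_kc_kSf_k|\le Sh$ by positivity. Taking the pointwise supremum over a
countable dense set of such $c$ gives $(\sum_k|Sf_k|^p)^{1/p}\le Sh$.
Now take $f_k=(t/n)^{1/p}u(kt/n)$, so that both sums are Riemann sums, and let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that
\begin{equation}\label{claim}
 0<\omega_0<\lambda\quad\Longrightarrow\quad\|\lambda T(t_0)R(\lambda,A)\|\ge1 .
\end{equation}
Since $\omega_0>0$, the uniform boundedness principle gives an $f\in L_p$ with
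unbounded orbit. Define a continuous increasing function
$F\colon[0,\infty)\to L_p^+$ by
\[
 F(t)=\Bigl(\int_0^t|T(r)f|^p\,dr\Bigr)^{1/p},
 \qquad\text{so that}\qquad
 \|F(t)\|^p=\int_0^t\|T(r)f\|^p\,dr .
\]
Let $M=\sup_{0\le r\le1}\|T(r)\|$ and $t\ge1$. Then $\|T(t)f\|\le M\|T(r)f\|$ for
$r\in[t-1,t]$, so $\|T(t)f\|\le M\|F(t)\|$. Hence $\|F(t)\|\to\infty$ as $t\to\infty$.

For $s\ge t_0$ and $t\ge0$, the inequality $(x+y)^{1/p}\le x^{1/p}+y^{1/p}$ and
Lemma~\ref{jensen} give
\begin{equation}\label{key}
 F(t)\le F(s+t)\le F(s)+\Bigl(\int_0^t|T(s)T(r)f|^p\,dr\Bigr)^{1/p}
 \le F(s)+T(s)F(t).
\end{equation}
Average this over $s\in[t_0,\infty)$ with the probability density
$\lambda e^{-\lambda(s-t_0)}$. By \eqref{laplace},
\[
 0\le F(t)\le G+\lambda T(t_0)R(\lambda,A)F(t),
 \qquad\text{where}\quad
 G=\int_{t_0}^\infty\lambda e^{-\lambda(s-t_0)}F(s)\,ds .
\]
The last integral converges in $L_p$ because $\|F(s)\|=O(e^{\nu s})$ for
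$\omega_0<\nu<\lambda$, and it does not depend on $t$. Take norms, divide by
$\|F(t)\|$ and let $t\to\infty$. This proves \eqref{claim}.

It remains to rescale. Since $s(A)\le\omega_0$, we may assume $\omega_0>-\infty$.
For $\omega<\omega_0<\lambda$, apply \eqref{claim} to the semigroup
$e^{-\omega t}T(t)$ and the number $\lambda-\omega$, and then let
$\omega\uparrow\omega_0$. This gives
\begin{equation}\label{blowup}
 \|T(t_0)R(\lambda,A)\|\ge\frac{e^{\omega_0t_0}}{\lambda-\omega_0}
 \qquad(\lambda>\omega_0).
\end{equation}
Thus $\|R(\lambda,A)\|\to\infty$ as $\lambda\downarrow\omega_0$. Hence
$\omega_0\in\sigma(A)$, and $s(A)=\omega_0$.
\end{proof}

Two ingredients above come from earlier work. The analogue of $F$ over a time interval
of length one is the majorant in Vogt's proof \cite{V}, and the estimate
$\|T(t)f\|\le M\|F(t)\|$ is familiar from proofs of Datko's theorem. The new step is to
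use $F(t)$, for large $t$, as a test vector for the resolvent by means of \eqref{key}.

\section{Individually eventually positive semigroups}

This section is not needed for Theorem~\ref{main}. It shows that the same proof yields
the following stronger result, which was posed as a question in \cite{V} and proved for
$1<p<\infty$ in \cite{A}. As in \cite{A}, where the idea is adapted from work of Arora
and Gl\"uck, we first turn individual positivity into a uniform domination. Here it
suffices to apply Baire's theorem to the positive cone.

\begin{theorem}[Arnold]
Suppose that for each $h\in L_p^+$ there is $t_h\ge0$ such that $T(s)h\ge0$ for all
$s\ge t_h$. Then $s(A)=\omega_0$.
\end{theorem}

\begin{proof}
The closed cones $C_n=\{h\in L_p^+:\ T(s)h\ge0\text{ for all }s\ge n\}$,
$n\in\mathbb N$, cover the complete metric space $L_p^+$. By Baire's theorem one of
them, say $C_{t_0}$, has an interior point $v$ relative to $L_p^+$. After multiplying
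$v$ by a large constant, we have $v+k\in C_{t_0}$ for all $k\in L_p^+$ with
$\|k\|\le2$. If $g$ is real and $|g|\le h\ne0$, we may take $k=(h\pm g)/\|h\|$ and
obtain $\pm T(s)g\le T(s)(h+\|h\|v)$ for $s\ge t_0$. Splitting a complex $g$ into its
real and imaginary parts, we get, for all $g\in L_p$ and $h\in L_p^+$,
\begin{equation}\label{dom}
 |g|\le h\quad\Longrightarrow\quad|T(s)g|\le2\,T(s)\bigl(h+\|h\|v\bigr)
 \qquad(s\ge t_0).
\end{equation}

The proof of Lemma~\ref{jensen} used positivity only through the implication
$|g|\le h\Rightarrow|Sg|\le Sh$. Use \eqref{dom} instead; its right-hand side is also
continuous in $h$, so the passage from sums to integrals is unchanged. Then
\eqref{key} becomes
\[
 F(t)\le F(s)+2\,T(s)\bigl(F(t)+\|F(t)\|v\bigr)\qquad(s\ge t_0).
\]
Averaging as before gives \eqref{claim} with the lower bound $\kappa=(2+2\|v\|)^{-1}$
in place of $1$. The rescaled semigroups $e^{-\omega t}T(t)$ satisfy \eqref{dom} with
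the same $t_0$ and $v$. So if $\omega_0>-\infty$, then \eqref{blowup} holds with an
additional factor $\kappa$ on the right, and again $\omega_0\in\sigma(A)$. Together
with $s(A)\le\omega_0$, this proves the theorem.
\end{proof}

\end{document}
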